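# Gaussian and stable fluctuations of subgraph counts in scale-free uniform random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small graph is called a motif of a network when its count is unusual compared with a uniform simple graph with the same degrees. We study the null distribution of this test for power-law degrees with exponent $\tau\in(2,3)$. For every connected subgraph, a finite optimization problem gives the exponent of the variance and that of the typical fluctuations. Barring ties in this problem, the count is asymptotically normal or totally skewed stable, with an explicit index. The Z-score is asymptotically standard normal for all cliques and cycles. For induced squares and diamonds it tends to zero, and the true limit is stable with index $\tau/(\tau-1)$. These stable laws occur for deterministic degrees, and are caused by missing edges between hubs.

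## 1. Introduction

The standard test for network motifs, due to Milo et al. [12], compares the number of copies of a small graph $H$ in a network with the number $N(H)$ in a uniform simple graph with the same degrees. The observed count is standardized as in
$$Z(H)=\frac{N(H)-\mathbb E N(H)}{\sqrt{\operatorname{Var}N(H)}},$$
and this *Z-score* is commonly read as a standard normal variable. Simulations on biological networks have cast doubt on that reading [4].

Rigorous fluctuation results concern light-tailed or regular degrees. They include Poisson limits for short cycles [2], central limit theorems for local statistics under moment assumptions [1, 10], and central limit theorems in dense regular graphs [13]. Many networks instead have power-law degrees with exponent $\tau\in(2,3)$. The configuration model is then simple with vanishing probability, so its fluctuations do not transfer to the uniform graph.

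Motivated by the motif test, van der Hofstad, van Leeuwaarden and Stegehuis [9] turned to the erased configuration model. They found the order of $N(H)$ from an optimization problem over the degrees of the vertices of $H$, provided that its optimizer is unique. For the uniform graph, a law of large numbers for triangles was proved in [5], and first-order results for induced subgraphs in [14]. To our knowledge, neither the order of the variance nor a limit law for the fluctuations was known, even for triangles. In this paper we treat every connected $H$ and every $\tau\in(2,3)$.

**The uniform random graph.** Fix $\tau\in(2,3)$ and put $\gamma=\tau-1$. Let $G$ be uniform among the simple graphs on $[n]$ with a given graphical degree sequence $d_1\ge\dots\ge d_n\ge1$.

**Assumption 1.1 (Power-law degrees).**

1. $d_i\asymp(n/i)^{1/\gamma}$, uniformly in $i\in[n]$.
2. For some $c_D>0$, $d_i\sim(c_Dn/i)^{1/\gamma}$ whenever $i\to\infty$ and $i=o(n)$.

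**Fixed and random degrees.** The degrees are deterministic, as they are in the motif test. By the representation of order statistics through sums of exponentials, ordered i.i.d. samples with tail $\mathbb P(D>x)\sim c_Dx^{-\gamma}$ can be realized so that Assumption 1.1 holds almost surely. Our results therefore also describe such degrees in the quenched setting.

**Subgraph counts.** We let $N(H)$ be the number of injective homomorphisms from $H$ to $G$. Star counts are determined by the degrees, so throughout $H$ is a fixed connected graph that is not a star. Deleting its $k_1$ leaves gives a connected graph $K$ with at least one edge, whose vertices and edges we call *inner*. The number of leaves attached to $v\in K$ is $\ell_v$.

**Paper outline.** Section 2 states the results and Section 3 outlines the proofs. Section 4 compares $G$ with a graph with independent edges. Section 5 analyzes the optimization problem, and Section 6 reduces $N(H)$ to a sum of independent variables. Sections 7–9 prove the main results.

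**Notation.** Throughout, $n$ is large. Positive constants $c,C$ may change from line to line and depend on $\tau$, $H$ and Assumption 1.1. We write $f\asymp g$ if $c\le f/g\le C$, and w.h.p. for "with probability tending to one". We set $L=\sum_id_i\asymp n$, $\Delta=d_1$ and $\operatorname{vol}(U)=\sum_{i\in U}d_i$.

## 2. Main results

For $s>1$, about $n^{2-\gamma s}$ pairs of vertices have $d_id_j\approx n^s$, and each is non-adjacent with probability about $n^{1-s}$. So about $n^{3-\tau s}$ of these edges are missing. Missing edges with $s<3/\tau$ are numerous and produce Gaussian noise. Those with $s>3/\tau$ typically do not occur, yet they may dominate the variance. At $s=3/\tau$, a few missing edges can each destroy a visible number of copies of $H$.

### 2.1. An optimization problem

Put
$$\alpha_-=1-\tfrac1\gamma,\qquad \alpha_+=\tfrac1\gamma,\qquad s_0=\tfrac12+\alpha_+,\qquad s_*=\tfrac3\tau,$$
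so that $1<s_0<s_*<2\alpha_+$. For $\alpha\in[0,\alpha_+]^H$, the exponent of the number of copies of $H$ in which each vertex $v$ has degree about $n^{\alpha_v}$ is, as in [9],
$$\Psi(\alpha)=\sum_{v\in H}(1-\gamma\alpha_v)+\sum_{uv\in E(H)}\min(\alpha_u+\alpha_v-1,0).$$
For an inner edge $uv$ and $1\le s\le2\alpha_+$, define
$$V_{uv}(\alpha)=2\Psi(\alpha)-1+(\gamma-1)(\alpha_u+\alpha_v),$$
$$V_H(s)=\max\{V_{uv}(\alpha):uv\in E(K),\ \alpha_u+\alpha_v\le s\}.$$

Call $\alpha$ a *corner* if it vanishes on the leaves and takes values in $\{\alpha_-,\frac12,\alpha_+\}$ on $K$. Let $V^{\rm hub}$ be the maximum of $V_{uv}(\alpha)$ over inner edges and corners with $\alpha_u=\alpha_v=\alpha_+$. Let $V^{\rm rest}$ be the maximum over all other choices of an inner edge and a corner. By Lemma 5.1, $V_H$ is piecewise linear and can be computed from the finitely many corners.

### 2.2. The variance and the Z-score

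**Theorem 2.1 (Z-scores of general subgraphs).** *We have*
$$\operatorname{Var}N(H)=n^{\max(V^{\rm hub},V^{\rm rest})+o(1)}.$$
*There are $\theta_n\in[0,1]$ such that $\mathbb E e^{itZ(H)}=e^{-\theta_nt^2/2}+o(1)$ for every real $t$. Moreover:*

1. *If $V^{\rm hub}<V^{\rm rest}$, then $Z(H)$ converges in distribution to $\mathcal N(0,1)$.*
2. *If $V^{\rm hub}>V^{\rm rest}$, then $Z(H)\to0$ in probability.*

### 2.3. The limit law

In case 2 the standard deviation is the wrong scale. The correct one is given by
$$U_H(s)=\max\{V_H(s),V_0\},\qquad V_0=\frac{2(k_1-2)}{\gamma}+2-\gamma .$$
The term $V_0$ accounts for two leaves competing for a common neighbor of two hubs. At $s=3/\tau$ it can matter only if every inner vertex carries at least two leaves.

**Theorem 2.2 (Fluctuations of general subgraphs).** *There are constants $m_n$ and $b_n=n^{U_H(3/\tau)/2+o(1)}$ with the following properties.*

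1. *The sequence $(N(H)-m_n)/b_n$ is tight. Every limit point is a non-degenerate infinitely divisible law whose Lévy measure is carried by $(-\infty,0)$.*
2. *If $U_H$ is differentiable at $3/\tau$, then the sequence converges to a stable law of index*
$$a=\frac{2\tau}{\tau+U_H'(3/\tau)}\in(0,2].$$
*This law is normal if $a=2$, and totally skewed to the left otherwise.*

### 2.4. Cliques, cycles and subgraphs on 3 and 4 vertices

The *paw* is a triangle with a pendant edge, the *claw* is $K_{1,3}$, and the *diamond* is $K_4$ minus an edge.

**Corollary 2.3 (Small motifs).** *Suppose that $H$ has $k$ vertices and that each of its edges lies on a Hamilton cycle, as for cliques and cycles. Then $Z(H)\to\mathcal N(0,1)$ and $\operatorname{Var}N(H)=n^{(k-1)(3-\tau)+o(1)}$.*

*The connected **induced** subgraphs on three and four vertices behave as follows.*

| Induced subgraph | Exponent of the variance | Limit of the Z-score | Limit law of the count |
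|---|---|---|---|
| triangle, 3-vertex path | $2(3-\tau)$ | $\mathcal N(0,1)$ | normal |
| $K_4$ | $3(3-\tau)$ | $\mathcal N(0,1)$ | normal |
| paw, claw | $1+\frac{(3-\tau)(3\tau-4)}{\tau-1}$ | $\mathcal N(0,1)$ | normal |
| 4-vertex path | $5-\tau$ | $\mathcal N(0,1)$ | normal |
| diamond | $\frac{(3-\tau)(4\tau-5)}{\tau-1}$ | $0$ | stable, heavy left tail |
| square | $\frac{(3-\tau)(4\tau-5)}{\tau-1}$ | $0$ | stable, heavy right tail |

*In the last two rows the index is $\tau/(\tau-1)$ and the scale is $n^{(3-\tau)(2\tau-1)/\tau+o(1)}$.*

### 2.5. Discussion and outlook

**Motif testing.** By Theorem 2.1, a normal threshold applied to $Z(H)$ is asymptotically conservative when the exact variance is used. In case 2, however, that variance comes from events of vanishing probability, which a fixed number of simulated graphs does not see. For induced squares, such simulations sample a law with a power-law right tail.

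**Other sources of fluctuations.** Stable limits for subgraph counts are known in some models with random vertex weights [7]. Annealed variances in the hidden-variable model are studied in [15] by merging two copies of $H$. The heavy tails in those works come from the random weights, whereas here all degrees are fixed.

**What remains open.** We do not need unique optimizers. However, we do not determine $\theta_n$ when $V^{\rm hub}=V^{\rm rest}$, nor which infinitely divisible law appears when $U_H$ has a kink at $3/\tau$. We also do not classify induced counts on five or more vertices, where leading terms can cancel.

## 3. Overview of the proofs

For a pair $e=ij$, let $X_e$ indicate that $e$ is an edge of $G$, and put
$$\lambda_e=\frac{d_id_j}L,\qquad p_e=\frac{\lambda_e}{1+\lambda_e},\qquad q_e=1-p_e,\qquad\nu_e=p_eq_e.$$
Let $X'_e$ be independent Bernoulli$(p_e)$ variables, which form the generalized random graph of [3], and let $Y_e=X_e'-p_e$. For a set $S$ of pairs we write $x_S=\prod_{e\in S}x_e$.

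A *positive polynomial* is a function $f(x)=\sum_Sf_Sx_S$ with $|S|\le m$ and $0\le f_S\le n^C$, where $m$ is fixed. Write $D_e$ for the derivative in $x_e$. The orthogonal decomposition of Hoeffding [8] reads
$$f(X')=\sum_S\hat f(S)Y_S,\qquad\hat f(S)=\sum_{S'\supseteq S}f_{S'}p_{S'\setminus S}\ge0 .$$
It shows that $\operatorname{Var}f(X')=\sum_{S\ne\varnothing}\hat f(S)^2\nu_S$ is increasing in the coefficients of $f$, and that
$$\sum_e\nu_e\,\mathbb E[D_ef(X')^2]\le m\operatorname{Var}f(X').\tag{3.1}$$

Our main tool is the following comparison. Let $U_0=\{i:d_i\ge n^{\alpha_-/2}\}$.

**Proposition 3.1 (Comparison with independent edges).**

1. *Every positive polynomial satisfies $\operatorname{Var}f(X)\le C\operatorname{Var}f(X')+1$.*
2. *There is a coupling of $X$ and $X'$ such that every positive polynomial in the pairs inside $U_0$ satisfies*
$$\operatorname{Var}\big(f(X)-f(X')\big)\le n^{-c}\operatorname{Var}f(X')+1 .$$

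The proposition makes no claim about the two means. Its proof bounds how much one edge changes the conditional probability of another.

We apply it after replacing the leaves of $H$ by degree factors. The optimization problem then shows that only single edges and certain disjoint stars survive in the orthogonal decomposition. This leaves a sum of independent variables, whose large jumps we analyze by a change of variables.

## 4. Dependence between edges: proof of Proposition 3.1

Assumption 1.1 gives $\sum_{i\le k}d_i\le Cn(k/n)^{1-1/\gamma}$, and $p_{ij}\le n^{-c}$ for $j\notin U_0$. Hence
$$\sum_{i\le\Delta}d_i\le n^{1-c},\qquad\operatorname{vol}(U_0)\le n^{1-c},\qquad\max_i\sum_jd_jp_{ij}\le n^{1-c}.\tag{4.1}$$

### 4.1. Ratios of graph counts

Let $0\le r\le d$ be an integer vector and $F$ a set of pairs. Give vertex $i$ a set of $r_i$ labeled half-edges. A *configuration* is a perfect matching of the half-edges that yields a simple graph avoiding $F$. Let $W(r,F)$ be the number of configurations.

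Write $r-ij$ for $r$ with one unit removed at $i$ and one at $j$, allowing $i=j$. For a pair $ij\notin F$,
$$W(r,F)=W(r,F+ij)+r_ir_jW(r-ij,F+ij).\tag{4.2}$$
Call the state $(r,F)$ *$\varepsilon$-good* if $\sum_ir_i\ge(1-\varepsilon)L$, the $F$-neighbors of each vertex have volume at most $\varepsilon L$, and $W(r,F)>0$. When $r-ij\ge0$, set
$$\rho_{ij}(r,F)=W(r-ij,F)/W(r,F).$$
The first estimate uses a standard switching, as in [5, 6].

**Lemma 4.1 (First-order estimate).** *For a sufficiently small $c$, all $n^{-c}\le\varepsilon\le c$ and all $\varepsilon$-good states, $\rho_{ij}=(1+O(\varepsilon))/L$.*

*Proof.* Fix distinct half-edges $a$ of $i$ and $b$ of $j$, and let $W(r-ij,F)$ count configurations without them. At most $W(r-ij,F)$ configurations for $r$ match $a$ to $b$.

In any other configuration, let $a',b'$ be their partners. Choose an ordered matched pair $(x,y)$, and replace $aa',bb',xy$ by $a'x,b'y$. This is valid if $x,y$ avoid the vertices of $a,b,a',b'$ and their neighbors in the graph or in $F$. By (4.1) these vertices have volume $O(\varepsilon L)$, so there are $(1+O(\varepsilon))L$ valid choices.

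To reverse the operation we choose ordered matched pairs $(a',x)$ and $(b',y)$. This is valid if both avoid $i,j$ and their neighbors, and the second also avoids the vertices of the first and their neighbors. There are $(1+O(\varepsilon))L^2$ valid choices. Double counting gives $W(r,F)=(1+O(\varepsilon))L\,W(r-ij,F)$. ∎

This proof did not use $W>0$. Together with (4.2), it shows that positivity is preserved when we remove two half-edges from a good state or add a pair to $F$.

The next estimate is the key to the comparison. The idea of contracting a recursion for such ratios comes from Liebenau and Wormald [11].

**Lemma 4.2 (Second-order estimate).** *There is a constant $\varepsilon_0>0$ such that, for every $\varepsilon_0$-good state, every pair $e$, and all $i,j$ with $r-e-ij\ge0$,*
$$\delta_{ij}(r,F):=\log\frac{\rho_{ij}(r-e,F)}{\rho_{ij}(r,F)}=O\Big(\frac1L+\iota_i+\iota_j\Big),\qquad\iota_i=\frac{\mathbf 1\{i\in e\}}{r_i}.$$

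*Proof.* Fix $e$ and a small constant $\varepsilon$. Constants in this proof do not depend on $\varepsilon$. Put $z_i=1/L+\varepsilon\iota_i$. For $t\le3\log n$, let $A_t$ be the maximum of $|\delta_{ij}|/(z_i+z_j)$ over all $(\varepsilon/2+t\Delta/L)$-good states and all $i,j$ for which it is defined. Lemma 4.1 gives $\delta_{ij}=O(\varepsilon)$, so $A_t=O(n)$. We prove
$$A_t\le C/\varepsilon+C\varepsilon A_{t+2}.\tag{4.3}$$
For small $\varepsilon$, iterating this $\lceil\log n\rceil$ times gives $A_0=O(1/\varepsilon)$, as required.

*Step 1: averages.* Take a state allowed in $A_t$ with $r-e\ge0$ and $(r-e)_i\ge1$. Let $\pi$ be the degree-proportional distribution on a subset of $\{j\notin e\cup\{i\}:r_j\ge1\}$ of volume at least $(1-2\varepsilon)L$. We claim that
$$\Big|\sum_j\pi_j\delta_{ij}\Big|\le C(1/\varepsilon+\varepsilon A_{t+1})z_i.\tag{4.4}$$

Let $y_j(r)$ be $1/r_i$ times the probability that a uniform configuration contains the edge $ij$, so that $\sum_jy_j=1$. If $j\ne i$, $ij\notin F$ and $r_j\ge1$, then (4.2) gives
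$$y_j(r)=\frac{r_j\rho_{ij}(r,F)}{1+h_j},\qquad h_j=(r_i-1)(r_j-1)\rho_{ij}(r-ij,F+ij),$$
where $h_j=0$ if $\min(r_i,r_j)=1$. For all other $j$ we have $y_j=0$. Thus $y_j\le(1+C\varepsilon)r_j/L$, which implies $\sum_j|y_j-\pi_j|=O(\varepsilon)$.

Now replace $r$ by $r-e$. If $h_j$ stays positive, its logarithm changes by $\delta_{ij}(r-ij,F+ij)+O(\iota_i+\iota_j)$. If it drops to zero, then $\iota_i+\iota_j\ge\frac12$ and $h_j=O(1)$. Since $h_j/(1+h_j)=O(p_{ij})$, we obtain
$$\frac{y_j(r-e)}{y_j(r)}-1=\delta_{ij}+O(\iota_i+\iota_j)+O\big((\varepsilon+p_{ij})A_{t+1}(z_i+z_j)\big).$$
The only exception among the $j$ with $y_j(r)>0$ is $j\in e$ with $r_j=1$. In that case $y_j(r)=O(1/L)$ and $y_j(r-e)=0$.

Multiply by $y_j(r)$ and sum over $j$, using $\sum_jy_j(r-e)=\sum_jy_j(r)$. We have $z_j\le z_i$ for $j\notin e$, and
$$\sum_jy_j\iota_j=O(1/L),\qquad\sum_jy_jp_{ij}\le\varepsilon,\qquad\sum_{j\in e}y_j(z_i+z_j)=O(\varepsilon z_i).$$
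Hence $\sum_{j\notin e}y_j\delta_{ij}$ obeys the bound in (4.4). Replacing $y$ by $\pi$ costs $O(\varepsilon A_tz_i)$, which proves the claim.

*Step 2: individual values.* Let $\Omega=\{k\notin e\cup\{i,j\}:r_k\ge1\}$. For distinct $k,l\in\Omega$, removing four half-edges in two different orders gives
$$\delta_{ij}(r,F)=\delta_{ik}(r,F)+\delta_{jl}(r-ik,F)-\delta_{kl}(r-ij,F).$$
Average over $l\in\Omega\setminus\{k\}$ and then over $k\in\Omega$, both proportionally to degree. Applying (4.4) to each of the three terms yields (4.3). ∎

### 4.2. Conditional edge probabilities

Let $U\subseteq[n]$, where $\operatorname{vol}(U)/L$ is below a sufficiently small constant. Put $\zeta=C_1(\operatorname{vol}(U)/L+n^{-c})$, with $C_1$ large and $c$ small. We may assume that $\zeta$ is small.

A *pinning* $\eta$ is an event of positive probability that specifies $X_e$ on a set $F$ of pairs inside $U$. Let $r$ be the degrees that remain after removing the pinned edges. Call $\eta$ *regular* if $r_i\ge(1-2\zeta)d_i$ for all $i\in U_0$. Define
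$$\kappa(e,g)=\frac1L+\sum_{i\in e\cap g}\frac1{d_i}.$$

**Lemma 4.3 (Influence of one edge).** *Let $e,g$ be distinct unpinned pairs inside $U$.*

1. *$\mathbb P(X_g=1\mid\eta)\le Cp_g$ and $\mathbb P(X_g=0\mid\eta)>0$.*
2. *If $\eta$ is regular, then $\mathbb P(X_g=0\mid\eta)\le Cq_g$. If also $g\subseteq U_0$, then $\mathbb P(X_g=1\mid\eta)=p_g+O(\zeta\nu_g)$.*
3. *If $\eta$ is regular and $\mathbb P(X_e=1\mid\eta)>0$, then*
$$\big|\mathbb P(X_g=1\mid\eta,X_e=1)-\mathbb P(X_g=1\mid\eta,X_e=0)\big|\le C\nu_g\kappa(e,g).$$

*Proof.* Let $g=ij$. By (4.2) and Lemma 4.1, the conditional odds of $X_g=1$ are
$$r_ir_j\rho_{ij}(r,F+g)=(1+O(\zeta))r_ir_j/L.$$
This gives parts 1 and 2, because $\lambda_g>1$ forces $g\subseteq U_0$.

In part 3 the two odds are the values of $r_ir_j\rho_{ij}(r,F+e+g)$ at $r-e$ and at $r$. If $\lambda_g\le1$, Lemmas 4.1 and 4.2 bound their difference by $C\lambda_g\kappa(e,g)$. If $\lambda_g>1$, both are of order $\lambda_g$ and their logarithms differ by $O(\kappa(e,g))$. Either estimate gives the claim. ∎

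### 4.3. Coupling the exposure martingales

*Proof of Proposition 3.1.* First let $f$ involve only pairs inside such a set $U$, and reveal these pairs in a fixed order. Let $\tilde p_e=\mathbb P(X_e=1\mid X_{<e})$. Then
$$f(X)-\mathbb Ef(X)=\sum_e(X_e-\tilde p_e)\Gamma_e,$$
where $\Gamma_e=\mathbb E[f\mid X_{<e},X_e=1]-\mathbb E[f\mid X_{<e},X_e=0]$. Terms with $\tilde p_e=0$ vanish and are ignored.

By Lemma 4.3(1), vertex $i$ has $t$ or more neighbors in $U$ with probability at most $(Cd_i\operatorname{vol}(U)/L)^t/t!$, for $i\in U$. Let $\mathcal O_e$ be the event that every $i\in U\cap U_0$ has at most $\zeta d_i$ edges among the pairs before $e$. It fails with probability at most $\exp(-n^c)$, so its complement contributes negligibly to all second moments below. On $\mathcal O_e$, the history remains regular after pinning $m$ further pairs.

Put $P_e(x)=D_ef(x_{<e},p_{>e})$ and $h_e^2=\mathbb E[D_ef(X')^2]$. Separating the monomials that contain $e$ gives
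$$\Gamma_e=\mathbb E[D_ef\mid X_{<e},X_e=1]+R_e.$$
The first term is at most $CP_e(X)$. For each monomial in $R_e$, write its two conditional expectations as products of conditional edge probabilities, and telescope. On $\mathcal O_e$, Lemma 4.3 gives
$$|R_e|\le C\sum_{g>e}\kappa(e,g)\,\nu_g\,D_gf(X_{<e},p_{\ge e}).$$

Since $\mathbb EX_S\le C^{|S|}p_S$ and the coefficients are nonnegative, the last factor has $L^2$ norm at most $Ch_g$. Likewise $\|P_e(X)\|_2\le Ch_e$. The kernel $\kappa$ is symmetric, and $\sum_{g\subseteq U}\kappa(e,g)\nu_g\le3\operatorname{vol}(U)/L$. Cauchy–Schwarz therefore gives
$$\sum_e\nu_e\mathbb E[R_e^2;\mathcal O_e]\le C\zeta^2\sum_e\nu_eh_e^2.\tag{4.5}$$
As $\tilde p_e(1-\tilde p_e)\le C\nu_e$ on $\mathcal O_e$, part 1 for this $f$ follows from (3.1).

For general $f$, split $[n]$ into a large constant number $k$ of classes, each of volume at most $2L/k$. Every monomial lies within $2m$ classes. Thus $f$ is a sum of boundedly many positive polynomials of the kind just treated, and monotonicity of $\operatorname{Var}f(X')$ in the coefficients proves part 1.

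For part 2 take $U=U_0$, so that $\zeta\le n^{-c}$. Using independent uniform variables $\omega_e$, set $X_e=\mathbf 1\{\omega_e\le\tilde p_e\}$ and $X'_e=\mathbf 1\{\omega_e\le p_e\}$ inside $U_0$. Complete both graphs with the correct conditional laws. The martingale increments of $f(X)-f(X')$ are
$$(X_e-\tilde p_e)\big(\Gamma_e-P_e(X')\big)+(X_e-X_e'-\tilde p_e+p_e)P_e(X').$$
On $\mathcal O_e$, the second term has second moment $O(\zeta\nu_eh_e^2)$ by Lemma 4.3(2). The same lemma gives $\Gamma_e=(1+O(\zeta))P_e(X)+R_e$.

Finally, on $\mathcal O_e$ both $X_g$ and $X'_g$ lie between the variables $X_g^\pm=\mathbf 1\{\omega_g\le p_g\pm C\zeta\nu_g\}$, for all $g<e$. Hence
$$\mathbb E\big[(P_e(X)-P_e(X'))^2;\mathcal O_e\big]\le\mathbb E\big[P_e(X^+)^2-P_e(X^-)^2\big]\le C\zeta h_e^2 .$$
Summing over $e$ and using (4.5) and (3.1) proves part 2. ∎

## 5. Structure of the optimization problem

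A leaf contributes most to $\Psi$ when its exponent is zero. From now on we fix this choice, so that
$$\Psi(\alpha)=\sum_{v\in K}\big(1+(\ell_v-\gamma)\alpha_v\big)+\sum_{uv\in E(K)}\min(\alpha_u+\alpha_v-1,0).$$
This function is concave. For a nonempty $F\subseteq E(K)$ with vertex set $\cup F$, define
$$V_F(\alpha)=2\Psi(\alpha)-\sum_{v\in\cup F}(1-\gamma\alpha_v)-\sum_{uv\in F}(\alpha_u+\alpha_v-1).$$
For $F=\{uv\}$ this is $V_{uv}$. We call $\alpha_u+\alpha_v$ the *sum* of the edge $uv$.

If $\alpha_w<\alpha_-$, then all edges at $w$ have sum below 1, and therefore
$$\partial_w\Psi\ge2-\gamma,\qquad\partial_wV_F\ge\deg_H(w)-\gamma\ge2-\gamma .\tag{5.1}$$
Raising $\alpha_w$ to $\alpha_-$ keeps these sums at most 1. So all maximizers that we consider lie in $[\alpha_-,\alpha_+]^K$.

The next lemma refines [9, Lemma 4.2].

**Lemma 5.1 (Reduction to corners).** *Every $\alpha\in[\alpha_-,\alpha_+]^K$ is an average of corners such that $\Psi(\alpha)$ is the same average of their values. In particular, $\Psi$ and each $V_{uv}$ attain their maxima at corners. The function $s\mapsto\max\{V_{uv}(\alpha):\alpha_u+\alpha_v\le s\}$ is piecewise linear, and it is linear on $[s_0,2\alpha_+]$.*

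*Proof.* Let $t$ be uniform on $[0,\alpha_+-\frac12]$. Round $\alpha_v$ to $\alpha_+$ if $\alpha_v>\frac12+t$, to $\alpha_-$ if $\alpha_v<\frac12-t$, and to $\frac12$ otherwise. The rounding is unbiased, is nondecreasing, and commutes with $x\mapsto1-x$. It therefore never reverses the sign of $\alpha_u+\alpha_v-1$, and so preserves $\Psi$ on average.

By concavity, the function in the statement is then the least nondecreasing concave majorant of the points $(\alpha_u+\alpha_v,V_{uv}(\alpha))$ given by the corners. No corner has a sum in $(s_0,2\alpha_+)$. ∎

**Lemma 5.2 (Dominant overlaps).** *Let $1\le s\le2\alpha_+$, and suppose that all edges of $F$ have sum at most $s$. Then $V_F(\alpha)\le V_H(s)$. If equality holds, then $\alpha\ge\alpha_-$, and $F$ is either one edge or a star with center at $\alpha_-$ and leaves at $\alpha_+$.*

*Proof.* By (5.1) we may assume $\alpha\ge\alpha_-$. We use induction on $|F|$, the case $|F|=1$ being the definition of $V_H$.

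Let $|F|\ge2$. Call $w\in\cup F$ *removable* if deleting its edges from $F$ leaves a nonempty set $F'$. At most one vertex is not removable.

For removable $w$, let $\alpha^+$ be $\alpha$ with $\alpha_w$ replaced by $\alpha_+$. All edges at $w$ then have sum at least 1, so
$$\Psi(\alpha^+)-\Psi(\alpha)\ge-(1-\gamma\alpha_w)+\sum_{uw\in F}\max(1-\alpha_u-\alpha_w,0).$$
Let $\alpha'$ maximize $\Psi$ in the coordinate $w$, the other coordinates being fixed. The slopes in this coordinate are integers minus $\gamma$, hence nonzero, so the maximizer is unique. Thus $2\Psi(\alpha')\ge\Psi(\alpha)+\Psi(\alpha^+)$, strictly unless $\alpha_w=\alpha_+$. It follows that
$$V_H(s)\ge V_{F'}(\alpha')\ge V_F(\alpha)+\sum_{uw\in F}\max(\alpha_u+\alpha_w-1,0),$$
where the second inequality is strict unless $\alpha_w=\alpha_+$.

If $V_F(\alpha)=V_H(s)$, then every removable vertex is at $\alpha_+$ and all its $F$-neighbors are at $\alpha_-$. No edge of $F$ can then join two removable vertices, so $F$ is a star as described. ∎

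## 6. Reduction to independent summands

Define the positive polynomial
$$T(x)=T_H(x)=\sum_{\varphi:K\to[n]\text{ injective}}\ \prod_{v\in K}d_{\varphi(v)}^{\ell_v}\prod_{uv\in E(K)}x_{\varphi(u)\varphi(v)} .$$
Then $T(X)$ counts the homomorphisms $H\to G$ that are injective on $K$. Put $c_e=\hat T(\{e\})$.

### 6.1. Size of the coefficients

Let $\beta(i)=\log(n/i)/(\gamma\log n)$, so that $d_i\asymp n^{\beta(i)}$ and $i=n^{1-\gamma\beta(i)}$. For $e=ij$ let $s(e)=\beta(i)+\beta(j)$. The term of $T(X')$ indexed by $\varphi$ has mean
$$w(\varphi)\asymp n^{\Psi(\beta\circ\varphi)}\Big/\prod_v\varphi(v).\tag{6.1}$$
The right side changes by a factor at most $t^C$ when each $\varphi(v)$ changes by a factor at most $t$. Consequently, dropping injectivity changes $c_e$ by a bounded factor, and
$$c_{i'j'}\ge c_{ij}/(Ct^C)\quad\text{if }i'/i,\ j'/j\in[1/t,t].\tag{6.2}$$

Next, $\hat T(S)p_S$ is the sum of $w(\varphi)$ over all $(\varphi,F)$ with $\varphi(F)=S$. Since $\nu_e/p_e^2=1/\lambda_e$ and $\sum_i1/i=O(\log n)$,
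$$\hat T(S)^2\nu_S\prod_{i\in\cup S}i\ \le\ n^{o(1)}\max_{\varphi(F)=S}n^{V_F(\beta\circ\varphi)}.\tag{6.3}$$
Because of the product on the left, summing $\hat T(S)^2\nu_S$ over any family of sets $S$ costs only a further factor $n^{o(1)}$. The same bound holds if the sum defining $T$, and the maximum, are restricted to a family of maps $\varphi$.

Conversely, keeping only the maps with $\beta\circ\varphi=\alpha+O(1/\log n)$ gives
$$ij\,\nu_{ij}c_{ij}^2\ge c\,n^{V_{uv}(\alpha)}\quad\text{if }(\beta(i),\beta(j))=(\alpha_u,\alpha_v)+O(1/\log n).\tag{6.4}$$

We also have $ij\,\nu_{ij}\asymp n^{\min(1-(\gamma-1)s,\,3-\tau s)}$ with $s=s(ij)$. For $s(e)\ge1$ and $s\ge1$ this yields
$$c_e^2\le n^{V_H(s(e))+\tau s(e)-3+o(1)},\qquad\sum_{s(e)\ge s}q_e\le Cn^{3-\tau s}\log^2n.\tag{6.5}$$

Call a pair *critical* if $|s(e)-s_*|\le\log\log n/\log n$. Pairs below this window are *light*, and pairs above it are *heavy*. Since $\tau>2$, (6.5) gives $\sum_{e\text{ heavy}}q_e\to0$. By Lemma 4.3(2), w.h.p. all heavy pairs are edges in both $X$ and $X'$.

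### 6.2. The independent approximation

Let $\mathcal A=\{e:s(e)>s_0\}$, and fix a small $\delta>0$. For each vertex $i$ with $|\beta(i)-\alpha_-|\le\delta$, the pairs $ij$ with $\beta(j)\ge\alpha_+-\delta$ form a *block*. Every other pair outside $\mathcal A$ is a block by itself. The blocks are disjoint. Put
$$\Xi=\sum_{\text{blocks }B}\ \sum_{\varnothing\ne S\subseteq B}\hat T(S)Y_S,\qquad\Sigma=\Xi+\sum_{e\in\mathcal A}c_eY_e .$$

We say that a random sequence $R_n$ has *spread below $t$* if $R_n-m_n=O_{\mathbb P}(n^{t/2-c})$ for some constants $m_n$ and $c>0$. It has *spread at most $t$* if it has spread below every $t'>t$.

**Proposition 6.1 (Independent approximation).** *Under the coupling of Proposition 3.1:*

1. *$\operatorname{Var}(T(X)-\Sigma)\le n^{V_H(2\alpha_+)-c}$, while $\operatorname{Var}\Sigma=n^{V_H(2\alpha_+)+o(1)}$.*
2. *$T(X)-\Sigma$ has spread below $V_H(s_*)$, and $\Sigma$ has spread at most $V_H(s_*)$.*
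3. *$\operatorname{Var}\Xi=n^{V_H(s_0)+o(1)}$, and the contribution of each block is bounded by $n^{V_H(s_0)/2-c}$.*

*Proof.* Both variance asymptotics follow from (6.3), (6.4) and Lemma 5.2. By compactness, $V_F\le V_H(s)-c$ outside any fixed neighborhood of the equality cases of that lemma.

First take $s=2\alpha_+$. The terms of $T$ that use a vertex outside $U_0$ have total variance at most $n^{V_H(s)-c}$ under $X'$. By Proposition 3.1(1), the same holds under $X$. Proposition 3.1(2) applies to the remaining terms. Hence $\operatorname{Var}(T(X)-T(X'))\le n^{V_H(s)-c}$. The sets $S$ omitted from $\Sigma$ also stay away from the equality cases, which proves part 1.

For part 2, let $T^\circ$ be $T$ with $x_e$ replaced by 1 on heavy pairs. Then $T^\circ(X)=T(X)$ w.h.p. Its coefficient $\hat T^\circ(S)$ vanishes if $S$ contains a heavy pair, and equals $(1+O(n^{-c}))\hat T(S)$ otherwise. The same argument therefore applies to $T^\circ$ with $s=s_*$. The heavy terms of $\Sigma$ are w.h.p. constant, and its other terms have variance at most $n^{V_H(s_*)+o(1)}$.

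For a single pair outside $\mathcal A$ we have $ij\,\nu_{ij}\ge n^c$, so the bound in part 3 follows from (6.3). In a star block with center $i$ we have $i\ge n^{2-\gamma-\gamma\delta}$. At most $n^{C\delta}$ sets $S$ contribute, and each has $\nu_S\ge n^{-C\delta}$. For small $\delta$, (6.3) again gives the bound. ∎

### 6.3. Restoring the leaves

Call a partition $P$ of the vertices of $H$ *admissible* if each part is an independent set with at most one inner vertex. Let $H/P$ be the simple quotient graph. Sorting homomorphisms by their fibers gives
$$N(H)=T(X)-\sum_{P\text{ admissible, nontrivial}}N(H/P).\tag{6.6}$$
Call $H$ *tufted* if $\ell_v\ge2$ for all $v\in K$.

**Lemma 6.2 (Collisions of leaves).** *For every nontrivial admissible $P$, we have $\operatorname{Var}N(H/P)\le n^{V_H(2\alpha_+)-c}$. If $H$ is not tufted, then $\operatorname{Var}N(H/P)\le n^{V_H(s_*)-c}$ and $V_0<V_H(s_*)$.*

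*Proof.* Let $\Psi_H^*=\max\Psi$. We first show that
$$\Psi^*_{H/P}\le\Psi^*_H-(2-\gamma)\alpha_-.\tag{6.7}$$
Take a maximizer for $H/P$. Assign its values to one representative of each part, choosing the inner vertex when there is one. The representatives induce a spanning subgraph of $H/P$, so they contribute at least $\Psi^*_{H/P}$ to $\Psi$.

The remaining vertices are leaves, and we give them exponent zero. Such a leaf with parent $v$ adds $\alpha_v$. If $\alpha_v<\alpha_-$, raising $\alpha_v$ to $\alpha_-$ adds at least $(2-\gamma)(\alpha_--\alpha_v)$ more. This proves (6.7).

We have $V_H(2\alpha_+)\le2\Psi_H^*-1+2\alpha_-$. Induction on the number of vertices, using (6.6), (6.7) and Proposition 6.1(1), gives $\operatorname{Var}N(H)\le n^{2\Psi_H^*-1+2\alpha_-+o(1)}$. For stars this bound is trivial. Applied to $H/P$, it bounds the variance exponent by
$$2\Psi_H^*-1+2(\gamma-1)\alpha_-<2\Psi^*_H+\gamma-2 .$$

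Take a corner that maximizes $\Psi$. Suppose that some inner vertex has $\alpha_v<\alpha_+$. Then an inner edge at $v$ has sum at least 1, since otherwise raising $\alpha_v$ would increase $\Psi$. That sum is at most $s_0$, so $V_H(s_*)\ge2\Psi^*_H+\gamma-2$.

Otherwise all inner vertices are at $\alpha_+$, and $V_H(2\alpha_+)\ge2\Psi^*_H+\gamma-2$. This case requires $H$ to be tufted, since lowering a vertex with $\ell_v\le1$ would increase $\Psi$. The variance bounds follow.

Finally, $\Psi_H^*\ge k_1/\gamma$. If $H$ is not tufted, this gives $V_H(s_*)-V_0\ge4/\gamma+2\gamma-4>0$. ∎

## 7. The Z-score: proof of Theorem 2.1

Let $\sigma_n^2=\operatorname{Var}\Sigma$, and let $\tilde\sigma_n^2$ be the variance of $\Sigma$ without its heavy terms. For a light pair $ij\in\mathcal A$, the pairs with indices comparable to $i$ and $j$ are not heavy. By (6.2),
$$c_{ij}^2\le C\tilde\sigma_n^2/(ij\,\nu_{ij})\le C\tilde\sigma_n^2(\log n)^{-\tau}.\tag{7.1}$$

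**Lemma 7.1 (Critical pairs).** *We have $\sum_{e\text{ critical}}\nu_ec_e^2=o(\sigma_n^2)$. If $V_H$ is constant near $s_*$, this sum is $o(\tilde\sigma_n^2)$.*

We first deduce the theorem.

*Proof of Theorem 2.1.* By Proposition 6.1 and Lemma 6.2, $N(H)-\mathbb EN(H)-\Sigma$ has $L^2$ norm $o(\sigma_n)$. Lemma 5.1 gives $V_H(2\alpha_+)=\max(V^{\rm hub},V^{\rm rest})$, and the variance formula follows.

W.h.p. the heavy terms of $\Sigma$ add up to $\sum_{e\text{ heavy}}c_eq_e$. By Cauchy–Schwarz this is at most $C\sigma_n(\sum_{e\text{ heavy}}q_e)^{1/2}=o(\sigma_n)$. The critical terms are negligible by Lemma 7.1.

What remains is a sum of independent centered variables. They are uniformly $o(\sigma_n)$ by (7.1) and Proposition 6.1(3). Write the variance of their sum as $\theta_n\sigma_n^2$. A Taylor expansion of the characteristic function gives $\mathbb Ee^{itZ(H)}=e^{-\theta_nt^2/2}+o(1)$.

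Now use the average in Lemma 5.1. If $\alpha_u+\alpha_v\ge s_*-o(1)$, then corners with $\alpha_u=\alpha_v=\alpha_+$ have weight at least $c$. So if $V^{\rm hub}<V^{\rm rest}$, (6.3) shows that critical and heavy pairs carry variance $o(\sigma_n^2)$, and $\theta_n\to1$.

If $\alpha_u+\alpha_v\le s_*$, then the other corners have weight at least $c$. So $V^{\rm hub}>V^{\rm rest}$ implies $V_H(s_*)<V^{\rm hub}$, and $\theta_n\to0$. ∎

*Proof of Lemma 7.1.* Let $k=|K|$, and expand $c_e^2$ as a sum over two maps $\varphi,\varphi'$. By (6.1), sums over vertices are comparable to integrals, with $di/i=\gamma\log n\,|d\beta|$. Thus, for an interval $I$, the sum of $\nu_ec_e^2$ over $s(e)\in I$ is comparable to
$$(\log n)^{2k-2}\sum_{uv\in E(K)}\int n^{(V_{uv}(\alpha)+V_{uv}(\alpha'))/2},$$
up to moving the endpoints of $I$ by $O(1/\log n)$. The integral is over $\alpha,\alpha'\in[0,\alpha_+]^K$ that agree at $u$ and $v$ and satisfy $\alpha_u+\alpha_v\in I$.

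Fix $uv$, and choose a maximizer $\alpha^*$ of $V_{uv}$ whose sum along $uv$ differs from $s_*$, for example a corner. The integrand is log-concave and is maximal at $(\alpha^*,\alpha^*)$. A homothety toward this point with ratio in $[\frac12,1]$ does not decrease the integrand, and has Jacobian at least $2^{-2k}$.

We can choose $c\log n/\log\log n$ such ratios that map the critical window to disjoint windows. The integral over the critical window is therefore an $O(\log\log n/\log n)$ fraction of the integral over their union. This proves the first claim.

Now let $V_H$ be constant near $s_*$. Edges $uv$ whose constrained maximum at $s_*$ is below $V_H(s_*)$ contribute negligibly, since $\tilde\sigma_n^2=n^{V_H(s_*)+o(1)}$. For every other edge, the linear function in Lemma 5.1 is constant on $[s_0,2\alpha_+]$. We can then take $\alpha^*$ with sum at most $s_0$, and the image windows contain no heavy pairs. ∎

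## 8. The limit law: proof of Theorem 2.2

In Sections 8.1 and 8.2 we prove the theorem with $T(X)$ in place of $N(H)$ and $V_H$ in place of $U_H$. By Lemma 6.2 this settles all graphs that are not tufted. Section 8.3 treats the rest. Put $V=V_H(s_*)$.

### 8.1. The Lévy measure

Define $b_n$ by
$$\frac{\operatorname{Var}\Xi}{b_n^2}+\sum_{e\in\mathcal A}q_e\min\Big(\frac{c_e^2}{b_n^2},1\Big)=1.\tag{8.1}$$
Uniformly on $\mathcal A$ we have $q_e\to0$ and $q_e\sim\nu_e$. Heavy pairs contribute $o(1)$ to (8.1), so $b_n^2\le n^{V+o(1)}$.

For fixed $s\in(s_0,s_*)$, the pairs with $s(e)\le s$ have total variance $n^{V_H(s)+o(1)}$, and each has $c_e^2\le n^{V_H(s)-c}$. Hence $b_n^2\ge n^{V_H(s)+o(1)}$. Letting $s\uparrow s_*$ gives $b_n=n^{V/2+o(1)}$. By Proposition 6.1(2), it suffices to study $\Sigma$.

With $x_e=c_e/b_n$, consider the probability measure on $[0,\infty)$
$$\mu_n=\frac{\operatorname{Var}\Xi}{b_n^2}\,\delta_0+\sum_{e\in\mathcal A}q_e\min(x_e^2,1)\,\delta_{x_e}.$$
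The blocks of $\Xi$ are uniformly $o(b_n)$. By independence and Taylor expansion, for a suitable centering $m_n$,
$$\mathbb Ee^{it(\Sigma-m_n)/b_n}=\exp\Big(\int\frac{e^{-itx}-1+it\min(x,1)}{\min(x^2,1)}\,\mu_n(dx)+o(1)\Big).\tag{8.2}$$
The integrand, defined as $-t^2/2$ at zero, is bounded and continuous. By the Lévy–Khintchine formula, it remains to prove that $\mu_n$ is tight and to identify its limit. Put
$$\Pi(y)=\sum_{e\in\mathcal A}q_e\mathbf 1\{c_e>y\},$$
so that $\Pi(b_n)\le1$.

*Tightness.* By (6.5), a pair $ij\in\mathcal A$ with $c_{ij}>b_n$ has $s(ij)\ge s_*-o(1)$. Fix an integer $t$. The $t^2$ pairs $i'j'$ with $\lceil i'/t\rceil=i$ and $\lceil j'/t\rceil=j$ then lie in $\mathcal A$ and have $q_{i'j'}\ge q_{ij}$. By (6.2),
$$t^2\,\Pi(Ct^Cb_n)\le\Pi(b_n)\le1.$$
This proves tightness, and hence part 1.

*The normal case.* Suppose that $V_H'(s_*)=0$. Replace $b_n$ in (8.1) by $t\tilde\sigma_n$ for a fixed $t>0$. By Lemma 7.1 and (7.1), the left side becomes $t^{-2}+o(1)$, and critical and heavy pairs contribute $o(1)$. Hence $b_n\sim\tilde\sigma_n$ and $\mu_n\to\delta_0$.

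*The stable case.* Suppose that $\vartheta=V_H'(s_*)>0$, and put $a=2\tau/(\tau+\vartheta)$. For $s$ near $s_*$, a maximizer for $V_H(s)$ has sum exactly $s$. By (6.4), the pairs near it attain both bounds in (6.5) up to factors $n^{o(1)}$. Therefore
$$\Pi(n^{V/2+x})=n^{-ax+o(1)}\quad\text{for small fixed }|x|.\tag{8.3}$$
We need the following sharper statement, which is proved in Section 8.2.

**Lemma 8.1 (Regular variation).** *If $y_n=n^{V/2+o(1)}$ and $t>0$, then $\Pi(ty_n)/\Pi(y_n)\to t^{-a}$.*

By this lemma, every limit point of $\mu_n$ has a density proportional to $\min(x^2,1)x^{-a-1}$ on $(0,\infty)$. It remains to exclude an atom at zero.

Fix $a'\in(a,2)$. Since the lemma holds for every such sequence, there is $x_0>0$ such that $\Pi(y/2)\le2^{a'}\Pi(y)$ for $n^{V/2-x_0}\le y\le b_n$ and large $n$. Summing over dyadic intervals, the pairs with $n^{V/2-x_0}<c_e\le\eta b_n$ have $\mu_n$-mass $O(\eta^{2-a'})$.

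The pairs with $s(e)\le s_*-x_0/\tau$, together with $\Xi$, have variance at most $n^{V-c}$, because $\vartheta>0$. By (6.5), the remaining pairs with $c_e\le n^{V/2-x_0}$ have variance at most $n^{V-x_0+o(1)}$. So there is no atom at zero. The limit of $\mu_n$ is then fixed by having total mass one, and (8.2) gives the asserted stable law.

### 8.2. Proof of Lemma 8.1

We move every vertex by a bounded factor, in such a way that all relevant $c_e$ are multiplied by the same constant.

*Step 1: a deformation of the exponents.* Since $s_*-\alpha_+>\frac12$, there is a piecewise linear continuous $g:\mathbb R\to\mathbb R$ with
$$g(1-x)=-g(x),\qquad g=0\text{ on }[\alpha_+,\infty),\qquad g(x)=\frac{\alpha_+-x}{2\alpha_+-s_*}\text{ on }[s_*-\alpha_+,\alpha_+].$$
Then $g(\alpha_u)+g(\alpha_v)=1$ whenever $\alpha_u+\alpha_v=s_*$. For small $|t|$, the map $x\mapsto x+tg(x)$ is increasing, preserves $[0,\alpha_+]$ and commutes with $x\mapsto1-x$. So $\Psi(\alpha+tg(\alpha))$ is affine in $t$, where $g$ acts coordinatewise.

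When $\alpha_u+\alpha_v\ge1$, the contribution of $\alpha$ to $c_e$ has exponent
$$\Theta_{uv}(\alpha)=\Psi(\alpha)-2+\gamma(\alpha_u+\alpha_v)=\tfrac12\big(V_{uv}(\alpha)-3+\tau(\alpha_u+\alpha_v)\big).$$
Its slope under the deformation is
$$\Lambda_{uv}(\alpha)=\sum_w\ell_wg(\alpha_w)-\gamma\sum_{w\ne u,v}g(\alpha_w)+\sum_{\substack{ww'\in E(K)\\\alpha_w+\alpha_{w'}<1}}\big(g(\alpha_w)+g(\alpha_{w'})\big).$$
This is continuous in $\alpha$, because $g(x)+g(1-x)=0$.

Suppose that $\alpha_u+\alpha_v=s_*$ and $V_{uv}(\alpha)=V$. The affine function $t\mapsto V_{uv}(\alpha+tg(\alpha))$ is at most $V_H(s_*+t)=V+\vartheta t$, with equality at $t=0$. Its slope is therefore $\vartheta$, and $\Lambda_{uv}(\alpha)=(\vartheta+\tau)/2=\tau/a$.

By compactness, for each $\varepsilon>0$ there is a small $\eta\in(0,\varepsilon)$ such that
$$|\Lambda_{uv}(\alpha)-\tau/a|\le\varepsilon\quad\text{if }|\alpha_u+\alpha_v-s_*|\le\eta\text{ and }\Theta_{uv}(\alpha)\ge V/2-\eta.\tag{8.4}$$

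*Step 2: a deformation of the vertices.* Let a real number $z\in(0,n]$ represent the vertex $\lceil z\rceil$, so that sums over vertices become integrals. Put $\epsilon_n=(\log n)^{-1/2}$ and $g_n=\operatorname{sign}(g)\max(|g|-\epsilon_n,0)$. For a fixed real $h$, define
$$\psi(z)=z\exp\big(-\gamma hg_n(\beta(z))\big).$$
This is an increasing bijection of $(0,n]$. It is the identity for $z\ge n^{2-\gamma}$, and on $(0,M_n]$ for some integers $M_n\to\infty$. By Assumption 1.1(2), uniformly in $z$,
$$\psi'(z)=e^{-\gamma hg(\beta(z))+o(1)},\qquad d_{\lceil\psi(z)\rceil}/d_{\lceil z\rceil}=e^{hg(\beta(z))+o(1)}.$$

For two vertices with exponents $x,x'$, applying $\psi$ changes $\log p$ by
$$h\big(g(x)+g(x')\big)\mathbf 1\{x+x'<1\}+o(1).$$
Indeed, if $|x+x'-1|\le\epsilon_n$, then $g(x)+g(x')=o(1)$. Otherwise $\lambda$ tends to zero or to infinity.

*Step 3: the effect on $\Pi$.* Write $c(z,z')=c_{\lceil z\rceil\lceil z'\rceil}$. This is a sum, over oriented inner edges $uv$, of integrals over the positions of the other inner vertices.

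Up to a factor $1+o(1)$, we need to impose injectivity only among vertices in $[M_n]$. This is because, by (6.1), a term with a collision at $i>M_n$ is comparable to each of the order $i$ terms obtained by moving one colliding vertex within $[i/2,i]$. The relaxed constraint is invariant under $\psi$.

Apply $\psi$ to all coordinates. By Step 2, the integrand together with its Jacobian is multiplied by $\exp(h\Lambda_{uv}(\alpha)+o(1))$. Configurations with $\Theta_{uv}(\alpha)<V/2-\eta$ contribute $o(y_n)$ to $c(z,z')$. For pairs with $|s(e)-s_*|\le\eta$, (8.4) therefore gives
$$c(\psi(z),\psi(z'))\ge e^{h\tau/a-|h|\varepsilon-o(1)}\big(c(z,z')-o(y_n)\big).$$
On these pairs, the measure $q\,dz\,dz'$ is multiplied by $e^{-\tau h+O(|h|\varepsilon)+o(1)}$.

By (6.5), the other pairs with $c_e>y_n$ have total mass at most $n^{-c}$. So do the pairs mapped to the diagonal $\lceil z\rceil=\lceil z'\rceil$, since both indices are then at least $n^c$ and $\eta$ is small. Both masses are negligible, because $\Pi(y_n)=n^{o(1)}$ by (8.3).

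Given $t$, choose $h$ with $e^{h\tau/a}>t$, and let $\varepsilon\downarrow0$. We obtain $\liminf\Pi(ty_n)/\Pi(y_n)\ge e^{-\tau h}$. Letting $e^{h\tau/a}\downarrow t$ gives the lower bound $t^{-a}$. Applying this to $1/t$ and the sequence $ty_n$ gives the upper bound. ∎

### 8.3. Graphs with two leaves at every inner vertex

Let $H$ be tufted, $\ell=\min_v\ell_v$ and $U=U_H(s_*)$. Put $t_v=\alpha_+-\alpha_v$, so that $\Psi\le k_1/\gamma-\sum_v(\ell_v-\gamma)t_v$. Lowering a single vertex with $\ell$ leaves is optimal, and gives
$$V_H(s)=2k_1/\gamma-2(\ell-\gamma)(2\alpha_+-s)-1+(\gamma-1)s.\tag{8.5}$$
The slope is $2\ell-\tau>0$, so $T(X)$ is asymptotically stable.

Consider an admissible partition that merges just two vertices. A merger of the *first kind* identifies a leaf with an inner vertex or with a leaf of the same parent. It does not change the set of inner vertices. A merger of the *second kind* identifies leaves of distinct parents $u,v$. It produces a graph $H_{uv}$ with a new inner vertex $w$ of degree two, and $H_{uv}$ is not tufted.

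In both cases, let $v$ be the parent of a merged leaf. The function $\Psi$ of the quotient is at most
$$k_1/\gamma-\sum_{z\in K}(\ell_z-\gamma)t_z-\alpha_v,$$
and we may assume $\alpha_v\ge\alpha_-$. As in (8.5), every edge of the quotient that joins two vertices of $K$ and has sum at most $s_*$ has value at most $V-2\alpha_-$. In particular, quotients $H'$ of the first kind satisfy $U_{H'}(s_*)<U$.

For the edge $uw$ of $H_{uv}$, put $t=\alpha_w-\alpha_-\ge0$. Since $u$ and $v$ each retain a leaf,
$$\begin{aligned}V_{uw}(\alpha)&\le V_0+2(\gamma-1)(t_u+t_v)-2\gamma t+(\gamma-1)(t-t_u)\\&\qquad+2\min(t-t_u,0)+2\min(t-t_v,0)\\&\le V_0-2(2-\gamma)t.\end{aligned}\tag{8.6}$$
Here we bounded the two terms on the second line by $(\gamma-1)(t-t_u)$ and $2(\gamma-1)(t-t_v)$. Equality holds when $t=0$ and all vertices of $K$ are at $\alpha_+$. The edge $vw$ is symmetric. Hence $V_{H_{uv}}(s_*)\le U$.

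We claim that $N(H/P)$ has spread at most $U_H(s_*)$ for every $H$ and every admissible $P$, including the trivial one. For graphs that are not tufted this follows from Proposition 6.1 and Lemma 6.2. For tufted $H$ we use induction on the number of vertices.

If $P$ contains a merger of the first kind, then $H/P$ is an admissible quotient of the corresponding $H'$, so $N(H/P)$ has spread below $U$. Every other nontrivial $H/P$ is either some $H_{uv}$ or a nontrivial admissible quotient of one, to which Lemma 6.2 applies. By (6.6),
$$N(H)=T_H(X)-\sum_{\{u,v\}\subseteq K}\ell_u\ell_vT_{H_{uv}}(X)+R,\tag{8.7}$$
where $R$ has spread below $U$. The other terms have spread at most $U$, which closes the induction.

If $V_0<V$, the sum in (8.7) is negligible, and the result for $T(X)$ proves the theorem.

Suppose that $V_0\ge V$. By (8.6), the bound for edges inside $K$, and (6.3), the pairs in $\mathcal A$ contribute spread below $U$ to each $T_{H_{uv}}(X)$. The sum in (8.7) may thus be replaced by $\Xi'=\sum\ell_u\ell_v\Xi_{H_{uv}}$. All its coefficients are nonnegative, so $\operatorname{Var}\Xi'=n^{V_0+o(1)}$. Its independent blocks are bounded by $n^{V_0/2-c}$, so it is asymptotically normal.

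If $V_0>V$, then $\Xi'$ dominates and $U_H'(s_*)=0$, as required. If $V_0=V$, then $U_H$ has a kink at $s_*$. The stable part of $T_H$ depends only on the pairs in $\mathcal A$, and so is independent of $\Xi'$. Part 1 then holds with $b_n$ the larger of the two scales. ∎

## 9. Small subgraphs: proof of Corollary 2.3

Write $\alpha_v=\frac12+\chi x_v$ with $\chi=(3-\tau)/(2\gamma)$ and $x_v\in[-1,1]$. Then $V_{uv}=k_1+\chi Q_{uv}$, where
$$Q_{uv}=2\Phi-2\gamma+(\gamma-1)(x_u+x_v),$$
$$\Phi=\sum_{w\in K}\big(\gamma(1-x_w)+\ell_wx_w\big)+\sum_{ww'\in E(K)}\min(x_w+x_{w'},0).$$

*Hamilton cycles.* If $H$ has $k$ vertices and a Hamilton cycle $\mathcal C$, then
$$\Phi\le k\gamma+\sum_{ww'\in\mathcal C}\Big(\min(x_w+x_{w'},0)-\frac\gamma2(x_w+x_{w'})\Big),$$
and every summand is nonpositive. For $uv\in\mathcal C$ this gives $Q_{uv}\le2(k-1)\gamma-|x_u+x_v|$, with equality at $x=0$. If every edge lies on such a cycle, then $V^{\rm hub}<V^{\rm rest}=(k-1)(3-\tau)$. This proves the first claim, which covers the triangle, the square and $K_4$ as non-induced subgraphs.

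*The diamond.* The outer edges have $Q_{uv}\le6\gamma$. For the chord, $\Phi\le4\gamma$ gives $Q_{uv}\le6\gamma+(\gamma-1)(x_u+x_v)$. Equality holds when $x_u=x_v=t\ge0$ and the other two coordinates equal $-t$. Hence
$$V_H(s)=3(3-\tau)+(\tau-2)(s-1),\qquad V^{\rm hub}>V^{\rm rest}.$$
This gives the stated variance, scale and index.

*The paw.* Let $w$ carry the leaf. The value of $Q_{uv}$ is that of the triangle plus $2x_w$. It is at most $4\gamma$ if $x_w\le0$, or if two coordinates equal 1. If $x_w=1$ and the other two coordinates are $(0,0)$, $(0,-1)$ or $(-1,-1)$, its maximum over the edges is $3\gamma+1$, $5\gamma-1$ or $6\gamma-2$, respectively. So $V^{\rm hub}<V^{\rm rest}=1+\chi(6\gamma-2)$.

*The 4-vertex path.* With $t=x_u+x_v$ we have $Q_{uv}=2\gamma-(\gamma-1)t+2\min(t,0)$. So $V^{\rm hub}<V^{\rm rest}=5-\tau$.

*Induced counts.* Let $n_H$ and $I_H$ denote the numbers of unlabeled copies and of induced copies. The induced count of the 3-vertex path is a constant minus $3n_{K_3}$. On four vertices, with $D$ the diamond, $I_{K_4}=n_{K_4}$ and
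$$\begin{aligned}I_D&=n_D-6n_{K_4},\\ I_{\rm square}&=n_{\rm square}-n_D+3n_{K_4},\\ I_{\rm paw}&=n_{\rm paw}-4n_D+12n_{K_4},\\ I_{\rm claw}&=n_{\rm claw}-n_{\rm paw}+2n_D-4n_{K_4},\\ I_{\rm path}&=n_{\rm path}-2n_{\rm paw}-4n_{\rm square}+6n_D-12n_{K_4}.\end{aligned}$$
Here $n_{\rm claw}$ is constant. The exponents found above satisfy
$$3(3-\tau)<V_D(s_*)<V_D(2\alpha_+)<1+\chi(6\gamma-2)<5-\tau,$$
where the last two gaps equal $\gamma-1$ and $2(\gamma-1)^2/\gamma$. So $n_D$ governs both the variance and the limit law in the first two identities, $n_{\rm paw}$ does so in the next two, and $n_{\rm path}$ in the last. The sign of $n_D$ determines which tail is heavy. ∎
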